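\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ub}{\bar U}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of Charve's theorem on the lifespan and\\ quasi-geostrophic limit of the primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charve proved that, for ill-prepared data built on a regularized vortex patch and for arbitrary viscosity and diffusivity, solutions of the primitive equations with Rossby number $\ee$ exist up to time $\gamma\ln\ln|\ln\ee|$ and converge to a Lipschitz quasi-geostrophic flow. We give a short, self-contained proof. It uses no striated regularity, no paradifferential calculus, no commutator estimates for the non-local diffusion and no eigenvalue expansions. Under the same hypotheses it gives global existence and a convergence rate that is uniform in time.
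\end{abstract}

\section{Introduction}

Fix $\nu,\nu'>0$ and $F>0$ with $F\ne1$ (the dispersive case, which is the setting of \cite{C}). Put $\nu_0=\min(\nu,\nu')$. For $U=(v,\theta):\R^3\to\R^3\times\R$, write $U\cdot\n=v\cdot\n$ and
\[
LU=(\nu\Delta v,\nu'\Delta\theta),\qquad \cA U=(-v^2,\ v^1,\ F^{-1}\theta,\ -F^{-1}v^3).
\]
Let $\PP$ be the Leray projector, acting on $v$. After elimination of the pressure, the primitive equations read
\begin{equation}\label{PE}\tag{PE}
\pa_tU+\ee^{-1}\PP\cA U=\PP(LU-U\cdot\n U),\qquad U=\PP U,\qquad U(0)=U_{0,\ee}.
\end{equation}
With $\Delta_F=\pa_1^2+\pa_2^2+F^2\pa_3^2$, the potential vorticity and the quasi-geostrophic part of $U$ are
\[
\Omega(U)=\pa_1v^2-\pa_2v^1-F\pa_3\theta,\qquad U_{QG}=\cQ U=(-\pa_2,\pa_1,0,-F\pa_3)\Delta_F^{-1}\Omega(U).
\]
The oscillating part is $U_{osc}=U-\cQ U$. The quasi-geostrophic system, in its velocity form, is
\begin{equation}\label{QG}\tag{QG}
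\pa_t\Ub-\Gamma\Ub+\cQ(\Ub\cdot\n\Ub)=0,\qquad \Ub=\cQ\Ub,\qquad \Ub(0)=\Ub_0,
\end{equation}
where $\Gamma=\Delta\Delta_F^{-1}(\nu\pa_1^2+\nu\pa_2^2+\nu'F^2\pa_3^2)$.

\paragraph{Hypotheses.} We make the assumptions of \cite[Theorem 1]{C}. The field $\Ub_0=\cQ\Ub_0$ is in $L^2$, and $\Omega_0=\Omega(\Ub_0)\in L^2\cap L^\infty$. In particular $\Ub_0\in H^1$. Moreover $\Omega_0$ is a $C^s$ vortex patch for some $0<s<1$:
\begin{equation}\label{patch}
\Omega_0=\Omega_{\rm in}\mathbf 1_{\cO}+\Omega_{\rm ex}\mathbf 1_{\R^3\setminus\cO},\qquad \Omega_{\rm in}\in C^s(\overline\cO),\quad \Omega_{\rm ex}\in C^s(\R^3\setminus\cO),
\end{equation}
where $\cO$ is a bounded domain of class $C^{1+s}$. The data $U_{0,\ee}$ are divergence-free and satisfy
\begin{equation}\label{data}
\cQ U_{0,\ee}=\chi(\ee^\beta|D|)\Ub_0,\qquad \|U_{0,\ee}\|_{\dot H^1}\le C_0,\qquad \|U_{0,\ee}\|_{H^6}\le C_0\ee^{-5\beta},
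\end{equation}
where $\beta,C_0>0$ and $\chi$ is a smooth cut-off equal to $1$ near $0$. Let $U_\ee$ be the strong solution of \eqref{PE}, and $T_\ee^*$ its lifespan.

\paragraph{Known results.} Charve's theorem \cite{C} provides constants $C,\omega,\gamma>0$ (one may take $\omega=10^{-4}$) with the following property. If $\beta+C\gamma\le\omega$ and $\ee$ is small, then $T_\ee^*\ge T_\ee^\gamma:=\gamma\ln\ln|\ln\ee|$, and
\begin{equation}\label{charve}
\|\n^kU_{\ee,osc}\|_{L^4(0,T_\ee^\gamma;L^\infty)}\le\ee^{15\omega}\quad(k\le3),\qquad \int_0^{T_\ee^\gamma}\|\n U_\ee\|_{L^\infty}\,dt\le2\gamma|\ln\ee|.
\end{equation}
Moreover, for every $T$, the field $U_{\ee,QG}$ converges in $L^\infty(0,T;L^2)$ to the unique global Lipschitz solution of \eqref{QG}.

The proof in \cite{C} extends the case $\nu=\nu'$ treated in \cite{C06}. It expands the eigenvalues of the viscous linearized system on $\ee$-dependent frequency sets. It then controls $\n U_\ee$ by propagating striated regularity, which requires commutator estimates for $\Gamma$ and the transport-diffusion theory of the companion paper \cite{C16}. I know of no other proof of this theorem.

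Global existence is known in related settings. See \cite{C04} for data independent of $\ee$, and \cite{IMT,C19,C20,C23} for large oscillating parts when $\nu=\nu'$. For $\nu\ne\nu'$, the paper \cite{C19} allows much rougher data than \eqref{data}. However, it needs a bound on the oscillating part in $\dot B^{1/2}_{q,q}$ with $q<2$, which \eqref{data} does not give, and it still uses eigenvalue expansions and truncations. The simplified treatment in \cite{C23} keeps that assumption when $\nu\neq\nu'$.

\paragraph{The result.} We prove the following stronger form of Charve's theorem.

\begin{thm}\label{main}
Assume the hypotheses above, with $0<\beta\le\omega<1/100$. There are $C,\ee_0>0$, independent of $\beta$, such that the following hold for $0<\ee\le\ee_0$.
\begin{enumerate}
\item[(a)] $T_\ee^*=\infty$.
\item[(b)] $\|\n^kU_{\ee,osc}\|_{L^4(\R_+;L^\infty)}\le C\ee^{1/4-10\beta}$ for $0\le k\le3$.
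\item[(c)] $\|\n U_\ee(t)\|_{L^\infty}+\|\n U_{\ee,QG}(t)\|_{L^\infty}\le C(1+t^{-3/4})$ for all $t>0$.
\item[(d)] System \eqref{QG} has a unique global solution $\Ub\in L^\infty(\R_+;H^1)$, and
\[
\sup_{t\ge0}\|U_{\ee,QG}(t)-\Ub(t)\|_{L^2}\le C\big(\ee^\beta+\ee^{(1-100\beta)/8}\big).
\]
\item[(e)] $\n\Ub\in L^\infty(\R_+\times\R^3)$.
\end{enumerate}
The patch structure \eqref{patch} is needed only for (e).
\end{thm}

Charve's theorem follows for every $\omega<1/100$ and every $\gamma>0$. Indeed, $1/4-10\beta>15\omega$, so (b) gives the first bound in \eqref{charve} for small $\ee$. By (c), the integral in \eqref{charve} is at most $C(1+T_\ee^\gamma)=o(|\ln\ee|)$.

\paragraph{What is simpler, and what is borrowed.} There are three changes of method.
\begin{enumerate}
\item We bootstrap on $\|\n U\|_{L^2}$ instead of $\int\|\n U\|_{L^\infty}dt$. This norm is subcritical, so energy estimates alone then control both the $H^6$ norm and the Lipschitz norm. The patch never has to be transported.
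\item We treat the whole diffusion as a source term for the inviscid waves. The spectral theory reduces to that of a plane rotation.
\item One explicit corrector removes the linear coupling caused by $\nu\ne\nu'$. A single $L^2$ stability estimate then gives the existence and uniqueness of the limit and the rate of convergence.
\end{enumerate}
The cancellation \eqref{null} below is a pointwise form of the one in \cite[Section 4]{C}. A bootstrap at the $\dot H^1$ level was used for $F=1$ and well-prepared data in \cite{Ch,C17}. The use of dispersion for geophysical flows follows \cite{CDGG}, and the decay estimate \eqref{decay} is known \cite{IMT,C20}. Treating viscosity as a source is familiar from the low Mach number limit \cite{DG}, and correctors of our kind go back to \cite{Sch}. The last section uses the hemisphere cancellation of \cite{BC,MOV} and two kernel bounds that also appear in \cite{C16}. Everything we need from these works is proved below.

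\paragraph{Notation and standard tools.} We write $\|\cdot\|$ for the $L^2(\R^3)$ norm, $\|\cdot\|_p$ for the $L^p(\R^3)$ norm, $L^p_TX=L^p(0,T;X)$ and $L^pX=L^p(\R_+;X)$. The constants in $\lesssim$ do not depend on $\ee$, $\beta$ or time. We use the following textbook facts \cite{BCD,MB,St}.
\begin{itemize}
\item The Sobolev and Hardy--Littlewood--Sobolev inequalities, and the Agmon, Ladyzhenskaya and product inequalities:
\begin{gather*}
\|h\|_\infty^2\lesssim\|\n h\|\,\|\n^2h\|,\qquad \|h\|_4\lesssim\|h\|^{1/4}\|\n h\|^{3/4},\\
\|gh\|_{\dot H^m}\lesssim\|g\|_\infty\|h\|_{\dot H^m}+\|h\|_\infty\|g\|_{\dot H^m}.
\end{gather*}
\item Van der Corput's lemma: if $\phi$ is real and smooth, $|\phi''|\ge\lambda>0$ on an open interval $J$, and $\psi\in C_c^\infty(J)$, then $|\int e^{i\phi}\psi|\lesssim\lambda^{-1/2}\int|\psi'|$.
\item Local well-posedness: \eqref{PE} has a unique maximal strong solution, which lies in $C([0,T];H^6)\cap L^2_TH^7$ for $T<T_\ee^*$, and $T_\ee^*=\infty$ if the $H^6$ norm stays bounded. This is the usual Navier--Stokes theory, since the term in $\ee^{-1}$ is a bounded skew-adjoint operator.
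\end{itemize}

\section{The waves}

We identify Fourier multipliers with their symbols. For $\xi\ne0$, consider the orthogonal vectors $g=(\xi,0)$ and $n=(-\xi_2,\xi_1,0,-F\xi_3)$ of $\R^4$. Then $\PP$, $\cQ$ and $\Pi:=\PP-\cQ$ are the orthogonal projections onto $g^\perp$, onto $\R n$ and onto the plane $\{g,n\}^\perp$. Computing $n\cdot Ln/|n|^2$ gives $\cQ L\cQ=\Gamma\cQ$. Also $-\Gamma(\xi)\ge\nu_0|\xi|^2$.

Let $B=\PP\cA\PP$. Since $\cA n=-g$, the skew-symmetric matrix $B$ kills both $g$ and $n$. It therefore acts on the remaining plane as $p$ times a quarter turn, for some $p=p(\xi)\ge0$. Taking Hilbert--Schmidt norms gives $2p^2=|\cA|_{HS}^2-2|\cA g|^2/|g|^2$. Hence
\begin{equation}\label{B}
p^2=F^{-2}+(1-F^{-2})\frac{\xi_3^2}{|\xi|^2},\qquad B^2=-p^2\Pi,\qquad e^{-tB}\Pi=\cos(tp)\,\Pi-\sin(tp)\,p^{-1}B.
\end{equation}
The function $p$ is smooth and homogeneous of degree $0$, and it lies between $1$ and $1/F$.

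\begin{lem}\label{strich}
Put $\|h\|_X=\|\n h\|_{H^1}$. Suppose that $w\in C([0,T];H^2)$ and $h\in L^2_TH^2$ satisfy $\pa_tw+\ee^{-1}Bw=h$. Then, uniformly in $T$,
\[
\|\Pi w\|_{L^4_TL^\infty}\lesssim\ee^{1/4}\big(\|w(0)\|_X+\|w\|_{L^2_TX}+\|h\|_{L^2_TX}\big).
\]
\end{lem}

\begin{proof}
\emph{Decay.} The Hessian of $p$ is nowhere the zero matrix. Indeed, if it vanished at $\xi$, so would $\n p=-(\n^2p)\xi$, by Euler's identity. Since $F\ne1$, the gradient and Hessian of $\xi_3^2/|\xi|^2$ would then both vanish at $\xi$. But along a meridian this function is $\cos^2\vartheta$, whose first and second derivatives have no common zero.

Choose a real $\varphi\in C_c^\infty(\R^3\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\varphi_j^2=1$ on $\R^3\setminus\{0\}$, where $\varphi_j=\varphi(2^{-j}\cdot)$. Cover its support by finitely many balls, on each of which the second derivative of $p$ in some fixed direction is bounded away from zero. A partition of unity and van der Corput's lemma in that direction give
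\begin{equation}\label{decay}
\sup_x\Big|\int e^{ix\cdot\xi+itp(\xi)}\varphi(\xi)^2\,d\xi\Big|\lesssim|t|^{-1/2}.
\end{equation}

\emph{Free waves.} Let $Su(t)=e^{itp(D)}\varphi(D)u$. By \eqref{decay} and the Hardy--Littlewood--Sobolev inequality, $SS^*$ maps $L^{4/3}(\R;L^1)$ to $L^4(\R;L^\infty)$. So $S$ maps $L^2$ to $L^4(\R;L^\infty)$. Since $p(D)$ commutes with dilations,
\[
\|e^{itp(D)}u\|_{L^4(\R;L^\infty)}\lesssim\sum_j2^{3j/2}\|\varphi_j(D)u\|\lesssim\sum_j2^{-|j|/2}\|u\|_X\lesssim\|u\|_X .
\]
By \eqref{B} and a rescaling of time, $\|e^{-tB/\ee}\Pi u\|_{L^4(\R;L^\infty)}\lesssim\ee^{1/4}\|u\|_X$.

\emph{The source term.} Let $I\subset[0,T]$ be an interval of length at most $2$, and let $t_0\in I$. Duhamel's formula from $t_0$ and Minkowski's inequality give
\[
\|\Pi w\|_{L^4(I;L^\infty)}\lesssim\ee^{1/4}\big(\|w(t_0)\|_X+\|h\|_{L^2(I;X)}\big).
\]
If $T\le1$, take $t_0=0$. Otherwise cut $[0,T]$ into intervals $I$ of length between $1$ and $2$. In each, choose $t_0$ with $\|w(t_0)\|_X\le\|w\|_{L^2(I;X)}$. Then sum over $I$, using $\ell^2\subset\ell^4$.
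\end{proof}

\section{Global bounds: proof of (a), (b) and (c)}

Let $\ee\le1$. Write $U=U_\ee$, $G=\cQ U$, $W=\Pi U=U_{\ee,osc}$, and
\[
f=LU-U\cdot\n U,\qquad a_m(t)=\|U(t)\|_{\dot H^m},\qquad M=\ee^{-5\beta},\qquad \delta=\ee^{1/8}M^{5/2}.
\]
Then \eqref{PE} reads $\pa_tU+\ee^{-1}BU=\PP f$, and $\delta=\ee^{(1-100\beta)/8}$ tends to $0$ uniformly in $\beta\le\omega$. Put
\[
N(t)^2=\sum_{j=1}^3c_j\|\pa_jU(t)\|^2,\qquad (c_1,c_2,c_3)=(1,1,F^2).
\]
The quantity $N$ is equivalent to $a_1$, and $N(0)\le A:=\max(1,F)\,C_0$. Suppose that
\begin{equation}\label{boot}
N\le2A\quad\text{on }[0,T],\qquad T<T_\ee^*.
\end{equation}
We shall improve this bound.

\paragraph{Step 1: higher norms.} The basic energy inequality is $(a_0^2)'+2\nu_0a_1^2\le0$. For $1\le m\le6$, interpolation between $\dot H^1$ and $\dot H^{m+1}$ gives $a_2a_m\le a_1a_{m+1}$. The $\dot H^m$ energy estimate, with the product and Agmon inequalities, therefore gives
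\[
\tfrac12(a_m^2)'+\nu_0a_{m+1}^2\le\|U\otimes U\|_{\dot H^m}\,a_{m+1}\lesssim(a_1a_2)^{1/2}a_ma_{m+1}\le a_1a_m^{1/2}a_{m+1}^{3/2}.
\]
By Young's inequality and \eqref{boot},
\begin{equation}\label{ladder}
(a_m^2)'+\nu_0a_{m+1}^2\lesssim a_m^2\qquad(1\le m\le6).
\end{equation}
Integrate successively for $m=1,\dots,6$. At each level, the integral of the right side has been bounded at the level before. Thus
\begin{equation}\label{high}
\|U\|_{L^\infty_TH^6}+\|\n U\|_{L^2_TH^6}\lesssim M,\qquad \|f\|_{L^2_TH^5}\lesssim M^2,
\end{equation}
where the second bound follows from the first because $H^5$ is an algebra.

\paragraph{Step 2: the oscillating part.} Apply Lemma \ref{strich} to $w=\pa^\alpha U$ and $h=\pa^\alpha\PP f$ for $|\alpha|\le3$. By \eqref{high},
\begin{equation}\label{osc}
\|\n^kW\|_{L^4_TL^\infty}\lesssim\ee^{1/4}M^2\qquad(0\le k\le3).
\end{equation}

\paragraph{Step 3: closing the bootstrap.} Apply $\pa_j$ to \eqref{PE}, pair with $c_j\pa_jU$ and sum over $j$. Since $\operatorname{div}v=0$, we obtain, with $\kappa=\nu_0\min(1,F^2)$,
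\[
\tfrac12(N^2)'+\kappa a_2^2\le-\int\cT(\n U)\,dx,\qquad \cT(\n U):=\sum_jc_j\,(\pa_jU\cdot\n U)\cdot\pa_jU .
\]
The cubic form $\cT$ vanishes on quasi-geostrophic fields. To see this, write $G=(-\phi_2,\phi_1,0,-F\phi_3)$, where $\phi_j=\pa_j\phi$, and put $\{a,b\}=\pa_1a\,\pa_2b-\pa_2a\,\pa_1b$. Then $\pa_jG\cdot\n=\{\phi_j,\cdot\}$, so
\begin{equation}\label{null}
\cT(\n G)=\sum_{j,k}c_jc_k\{\phi_j,\phi_k\}\,\pa_j\pa_k\phi=0
\end{equation}
by antisymmetry in $(j,k)$. Since $U=G+W$, it follows that
\[
|\cT(\n U)|=|\cT(\n U)-\cT(\n G)|\lesssim|\n W|\,\big(|\n U|^2+|\n G|^2\big).
\]
Now $\|\n G\|\le a_1$, and $\int_0^Ta_1^{8/3}\lesssim\int_0^Ta_1^2\lesssim M^2$ by \eqref{boot} and \eqref{high}. Hence, by \eqref{osc},
\[
\int_0^T\!\!\int|\cT(\n U)|\,dx\,dt\lesssim\|\n W\|_{L^4_TL^\infty}\Big(\int_0^Ta_1^{8/3}\Big)^{3/4}\lesssim\ee^{1/4}M^{7/2}\le\delta^2 .
\]
For $\ee\le\ee_0$, with $\ee_0$ independent of $T$, we conclude that
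\begin{equation}\label{H1}
N(t)^2+2\kappa\int_0^ta_2^2\le A^2+C\delta^2\le2A^2\qquad(0\le t\le T).
\end{equation}
This improves \eqref{boot}. By continuity, \eqref{boot} holds for every $T<T_\ee^*$. Then \eqref{high} gives $T_\ee^*=\infty$, and \eqref{ladder}, \eqref{high}, \eqref{osc} and \eqref{H1} hold on $\R_+$. This proves (a) and (b).

\paragraph{Step 4: the Lipschitz bound.} Let $\tau=\min(t,1)$. By \eqref{ladder},
\[
(\tau a_2^2)'+\nu_0\tau a_3^2\lesssim a_2^2,\qquad (\tau^2a_3^2)'\lesssim\tau a_3^2 .
\]
Since $\int_0^\infty a_2^2\lesssim1$ by \eqref{H1}, integrating these in turn gives $a_2\lesssim\tau^{-1/2}$ and $a_3\lesssim\tau^{-1}$. By Agmon's inequality,
\[
\|\n U\|_\infty+\|\n G\|_\infty\lesssim(a_2a_3)^{1/2}\lesssim\tau^{-3/4}.
\]
This proves (c).\qed

\section{The limit: proof of (d)}

Put $\|Z\|_\cE=\|Z\|_{L^\infty L^2}+\|\n Z\|_{L^2L^2}$. Ladyzhenskaya's inequality gives $\|Z\|_{L^{8/3}L^4}\lesssim\|Z\|_\cE$.

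\paragraph{Step 1: stability.} Consider the forced system
\begin{equation}\label{forced}
\pa_tZ-\Gamma Z+\cQ(Z\cdot\n Z)=e,\qquad Z=\cQ Z,\qquad e\in L^2\dot H^{-1}.
\end{equation}
We work with solutions that lie in $L^\infty_TL^2\cap L^4_TL^4$ for every $T$. This class includes all solutions that are bounded, locally in time, in $H^1$ or in $L^2\cap\mathrm{Lip}$. In this class the nonlinear term lies in $L^2_T\dot H^{-1}$. By linear theory, $Z\in C([0,T];L^2)\cap L^2_TH^1$ and energy estimates are legitimate.

Let $Z_1,Z_2$ be two solutions with forces $e_1,e_2$, and let $Y=Z_1-Z_2$. The difference of the transport terms is $Y\cdot\n Z_1+Z_2\cdot\n Y$, and its second summand is orthogonal to $Y$. Therefore
\[
\tfrac12(\|Y\|^2)'+\nu_0\|\n Y\|^2\lesssim\|\n Z_1\|\,\|Y\|^{1/2}\|\n Y\|^{3/2}+\|e_1-e_2\|_{\dot H^{-1}}\|\n Y\| .
\]
Young's and Gronwall's inequalities give
\begin{equation}\label{stab}
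\|Z_1-Z_2\|_\cE\lesssim\big(\|Z_1(0)-Z_2(0)\|+\|e_1-e_2\|_{L^2\dot H^{-1}}\big)\exp\Big(C\int_0^\infty\|\n Z_1\|^4dt\Big).
\end{equation}

\paragraph{Step 2: the corrector.} Applying $\cQ$ to \eqref{PE} gives
\[
\pa_tG-\Gamma G+\cQ(U\cdot\n U)=\cQ LW .
\]
The right side need not be small in $L^2\dot H^{-1}$. To remove it, set
\[
R=-\cQ L\,p(D)^{-2}B,\qquad Z_\ee=G+\ee RU .
\]
By \eqref{B} we have $RB=\cQ L\Pi$, so $\pa_t(\ee RU)=-\cQ LW+\ee Rf$. Hence $Z_\ee$ solves \eqref{forced} with force
\[
e_\ee=\cQ(Z_\ee\cdot\n Z_\ee-U\cdot\n U)+\ee R(f-\Gamma U).
\]
Since $|R(\xi)|\lesssim|\xi|^2$, the bounds \eqref{high} and Agmon's inequality give
\begin{equation}\label{R}
\|RU\|_\cE+\|\n RU\|_{L^\infty L^2}+\|RU\|_{L^4L^\infty}\lesssim M,\qquad \|R(f-\Gamma U)\|_{L^2\dot H^{-1}}\lesssim M^2 .
\end{equation}
Since $Z_\ee-U=\ee RU-W$, it follows from \eqref{high}, \eqref{osc} and \eqref{R} that
\[
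\|Z_\ee-U\|_{L^8L^4}^2\le\|Z_\ee-U\|_{L^4L^\infty}\|Z_\ee-U\|_{L^\infty L^2}\lesssim\ee^{1/4}M^3 .
\]
Writing the transport terms in divergence form, we obtain
\[
\|e_\ee\|_{L^2\dot H^{-1}}\lesssim\|Z_\ee-U\|_{L^8L^4}\big(\|Z_\ee\|_{L^{8/3}L^4}+\|U\|_{L^{8/3}L^4}\big)+\ee M^2\lesssim\delta .
\]
Finally $\ee M\le\delta$, so \eqref{R}, \eqref{H1} and \eqref{data} give
\[
\|Z_\ee-G\|_\cE\lesssim\delta,\qquad \|\n Z_\ee\|_{L^\infty L^2}\lesssim1,\qquad \|Z_\ee(0)-\Ub_0\|\lesssim\ee^\beta\|\n\Ub_0\|+\delta .
\]

\paragraph{Step 3: convergence.} By \eqref{stab} with $Z_1=0$ and $Z_2=Z_\ee$, we have $\|Z_\ee\|_\cE\lesssim1$. Hence $\int_0^\infty\|\n Z_\ee\|^4dt\lesssim1$. Now \eqref{stab} with $Z_1=Z_\ee$ and $Z_2=Z_{\ee'}$ gives
\[
\|Z_\ee-Z_{\ee'}\|_\cE\lesssim\ee^\beta+\ee^{(1-100\beta)/8}\qquad(0<\ee'\le\ee\le\ee_0).
\]
So $Z_\ee$ converges in $\cE$ to a field $\Ub\in C(\R_+;L^2)\cap L^\infty H^1$. The products $Z_\ee\otimes Z_\ee$ converge in $L^{4/3}L^2$, so $\Ub$ solves \eqref{QG}. By \eqref{stab} with $Z_1=\Ub$, it is the only solution in the class of Step 1. Letting $\ee'\to0$ gives $\|G-\Ub\|_\cE\lesssim\ee^\beta+\delta$, which proves (d).\qed

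\section{The limit is Lipschitz up to time zero: proof of (e)}

Let $\ell(t)=\|\n\Ub(t)\|_\infty$. Passing to the limit in (c) gives $\ell(t)\lesssim1+t^{-3/4}$. It remains to bound $\ell$ on $[0,1]$.

\paragraph{Step 1: the initial datum is Lipschitz.} A dilation in $x_3$ preserves \eqref{patch} and turns $\Delta_F$ into $\Delta$. So it suffices to bound $\pa_i\pa_j\Delta^{-1}\Omega_0$. Up to a constant multiple of $\Omega_0(x)$, this function equals, for almost every $x$,
\[
\lim_{\rho\to0}\int_\rho^\infty I(r)\,\frac{dr}r,\qquad I(r)=\int_{\mathbb S^2}K(\sigma)\,\Omega_0(x+r\sigma)\,d\sigma,\qquad K(y)=-\pa_i\pa_j\frac1{4\pi|y|}.
\]
The kernel $K$ is even and has mean zero on the sphere. Hence it has mean zero on every hemisphere. Fix $x\notin\pa\cO$. Let $x_0$ be a nearest point of $\pa\cO$, let $d=|x-x_0|$, and let $\mathbf n$ be the outer normal at $x_0$.

The range $r>1$ contributes at most $C\|\Omega_0\|$, by the Cauchy--Schwarz inequality. For $r<\min(d,1)$, subtracting $\Omega_0(x)$ from $\Omega_0(x+r\sigma)$ gives $|I(r)|\lesssim r^s$.

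For $d\le r\le1$, subtract instead $\Omega_{\rm in}(x_0)$ on the hemisphere $\sigma\cdot\mathbf n<0$, and $\Omega_{\rm ex}(x_0)$ on the other hemisphere. This does not change $I(r)$. Since $\pa\cO$ is compact and $C^{1+s}$, there is a uniform $C$ such that the sign of $(y-x_0)\cdot\mathbf n$ decides whether $y\in\cO$ whenever $|(y-x_0)\cdot\mathbf n|>C|y-x_0|^{1+s}$. For $y=x+r\sigma$ we have
\[
|y-x_0|\le2r,\qquad |(y-x_0)\cdot\mathbf n-r\sigma\cdot\mathbf n|\le d .
\]
So the new integrand is $O(r^s)$ outside a band $|\sigma\cdot\mathbf n|\le d/r+C'r^s$, and it is bounded inside that band. Hence $|I(r)|\lesssim r^s+d/r$.

Since $\int_0^1r^{s-1}dr+\int_d^\infty d\,r^{-2}dr=1/s+1$, we conclude that $\ell(0)<\infty$.

\paragraph{Step 2: short times.} The symbols $e^{\Gamma(\xi)}$ and $\xi_je^{\Gamma(\xi)}\cQ(\xi)$ are Lipschitz and smooth away from $0$. Their second derivatives are $O(|\xi|^{-1})$ near $0$, and they decay rapidly at infinity together with their derivatives. So they belong to $H^2(\R^3)$, and their kernels belong to $(1+|x|^2)^{-1}L^2\subset L^1\cap L^2\subset L^{6/5}$. By scaling and Young's inequality,
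\[
\|e^{t\Gamma}h\|_\infty\lesssim\|h\|_\infty,\qquad \|\n e^{t\Gamma}\cQ h\|_\infty\lesssim t^{-3/4}\|h\|_6 .
\]
Since $\Ub\in L^\infty H^1\subset L^\infty L^6$, we have $\|\Ub\cdot\n\Ub\|_6\lesssim\ell$. Duhamel's formula for \eqref{QG} gives
\[
\ell(t)\lesssim\ell(0)+\int_0^t(t-t')^{-3/4}\ell(t')\,dt' .
\]
On $(0,1]$, three applications of this inequality improve $\ell\lesssim t^{-3/4}$ to $\ell\lesssim t^{-1/2}$, then to $\ell\lesssim t^{-1/4}$, and then to $\ell\lesssim1$. This proves (e) and completes the proof of Theorem \ref{main}.\qed

\end{document}
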